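\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Eight extra colours distinguish adjacent vertices in every totally coloured graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper total colouring of a graph is adjacent vertex distinguishing if the two ends of each edge see different sets of colours. It is conjectured that $\Delta+3$ colours always suffice for such a colouring. Coker and Johannson proved that the number needed exceeds the total chromatic number by at most a constant, which they estimated as $84$ when $\Delta\geq\exp(10^{58})$. It is shown here that the excess is at most $8$ for every graph, with no condition on the degrees. In consequence, every graph has an adjacent vertex distinguishing total colouring with $\Delta+12$ colours. The proof uses no probability and finds the colouring in polynomial time.
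\end{abstract}

\section{Preliminaries}

\subsection{Definitions}

Throughout, $G=(V,E)$ is a finite simple graph with maximum degree $\Delta(G)$ and chromatic index $\chi'(G)$, and $[k]=\{1,\ldots,k\}$. A colouring of $V\cup E$ is a \emph{proper total colouring} if no colour is shared by two adjacent vertices, by two edges with a common end, or by an edge and one of its ends. The fewest colours in such a colouring is the \emph{total chromatic number} $\chi''(G)$. Clearly $\chi''(G)\geq\Delta(G)+1$.

\begin{definition}
A colour is \emph{present} at a vertex $v$ under a colouring $\varphi$ if it is used on $v$ or on an edge at $v$. The set of these colours is written $C_\varphi(v)$. Two vertices are \emph{distinguished} if their sets differ. A proper total colouring is \emph{adjacent vertex distinguishing} if it distinguishes the ends of every edge, and $\chi_{at}(G)$ is the fewest colours in such a colouring.
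\end{definition}

\subsection{Distinguishing edge colourings}

The corresponding parameter for edge colourings, $\chi'_a$, is due to Zhang, Liu and Wang \cite{ZLW}, who conjectured that $\chi'_a(G)\leq\Delta(G)+2$ for connected graphs on at least six vertices. For graphs without isolated edges, Balister, Gy\H{o}ri, Lehel and Schelp \cite{BGLS} obtained the bound $\Delta(G)+O(\log\chi(G))$. Hatami \cite{Ha} obtained $\Delta(G)+300$ when $\Delta(G)>10^{20}$, by uncolouring a random subgraph of bounded degree and giving it new colours. Joret and Lochet \cite{JL} lowered $300$ to $19$, again for large maximum degree.

\subsection{Total colourings}

The central problem on $\chi_{at}$ was posed by Zhang, Chen, Li, Yao, Lu and Wang \cite{ZC}.

\begin{conjecture}\label{C:main}
Every graph $G$ satisfies $\chi_{at}(G)\leq\Delta(G)+3$.
\end{conjecture}

For odd $n\geq3$, one has $\chi''(K_n)=n$ and $\chi_{at}(K_n)=n+2$ \cite{ZC}, so the conjectured bound would be sharp. Among bounds that do not require a large degree, Huang, Wang and Yan \cite{HWY} proved $\chi_{at}(G)\leq2\Delta(G)$ for $\Delta(G)\geq3$, and Vu\v{c}kovi\'c \cite{Vu} proved $\chi_{at}(G)\leq\frac53\Delta(G)+O(1)$.

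An additive bound was found by Coker and Johannson \cite{CJ}. Building on Hatami's method, they showed that $\chi_{at}(G)\leq\chi''(G)+C_0$ for an absolute constant $C_0$, and gave the estimate
\[
\chi_{at}(G)\leq\chi''(G)+84\qquad\text{when }\Delta(G)\geq\exp(10^{58}).
\]
Graphs of smaller degree are covered there only by enlarging $C_0$ in terms of this threshold.

For $\chi''$ itself, Behzad and Vizing conjectured the bound $\Delta(G)+2$, and Molloy and Reed \cite{MR} proved $\Delta(G)+10^{26}$ for large degree. Recently Chen, Folz and Shan \cite{CFS} proved that every graph satisfies
\begin{equation}\label{E:CFS}
\chi''(G)\leq\chi'(G)+3\leq\Delta(G)+4,
\end{equation}
and that $\chi''(G)\leq\Delta(G)+2$ when $\Delta(G)$ is sufficiently large. The total chromatic number is thus known to within a small constant for all graphs. The purpose of this paper is to do the same for $\chi_{at}$.

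\subsection{Results}

\begin{theorem}\label{T:main}
Every graph $G$ satisfies
\[
\chi_{at}(G)\leq\chi''(G)+8.
\]
\end{theorem}

Complete graphs of odd order show that $8$ cannot be replaced by a number less than $2$. Together with (\ref{E:CFS}), the theorem gives the following.

\begin{theorem}\label{T:delta}
Every graph $G$ satisfies
\[
\chi_{at}(G)\leq\Delta(G)+12.
\]
\end{theorem}

This falls nine colours short of Conjecture \ref{C:main}, which is not settled here.

As in \cite{Ha,CJ}, the proof starts from a proper colouring and gives new colours to a subgraph of bounded degree. The difference lies in how that subgraph is found. The old colour classes are examined one after another. Each is removed from selected vertices, and edges are exchanged between the class and the uncoloured subgraph to keep the degrees of the latter at most $5$. Some adjacent vertices may still see the same old colours at the end, but the selection rule ensures that these pairs form a $5$-colourable graph. The new colours are then used to record a $5$-colouring of it. The idea of recording a vertex colouring by sets of extra colours appears in \cite{BGLS}.

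Section \ref{S:tools} contains the exchange lemma and the recording lemma. Vertices of low and of high degree are treated in Sections \ref{S:low} and \ref{S:high}, and the theorems are deduced in Section \ref{S:proof}. A short proof of $\chi''(G)\leq\Delta(G)+4$ is included there, so that the only outside result required is Vizing's theorem $\chi'(G)\leq\Delta(G)+1$ \cite{Vi}.

\begin{definition}
Set $V_\ell=\{v\in V:\deg(v)\leq8\}$ and $V_h=V\setminus V_\ell$.
\end{definition}

If a matching $M$ covers $v$, then $M(v)$ is the vertex matched to $v$. For $X\subseteq V$, the set of vertices matched to members of $X$ is $M(X)$.

A \emph{pseudoforest} will mean a set $B$ of edges of $G$, each given a direction and called an \emph{arc}, such that no vertex is the tail of two arcs. If $y\to z$ is an arc, then $y$ is a \emph{child} of $z$. A vertex of $G$ that is the tail of no arc is a \emph{root}, and $\deg_B(v)$ counts the arcs at $v$ in both directions. Each component of $(V,B)$ is either a tree directed towards a root, or a directed cycle with trees directed towards it. Since $G$ is simple, such a cycle has length at least $3$.

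\section{Combinatorial tools}\label{S:tools}

The first lemma frees a set $A$ from a matching, while the vertices of a set $Z$ are protected from an increase in their degree in the pseudoforest.

\begin{lemma}\label{L:exchange}
Let $M$ be a matching and $B$ a pseudoforest with no edge in common. Let $A$ be a set of roots, and let $Z\subseteq V\setminus A$ be a set of vertices covered by $M$. For each $z\in Z$, let $K(z)$ be a non-empty set of children of $z$, with $|K(z)|\geq2$ unless $z$ is a root. Then there are a set $Y\subseteq\bigcup_{z\in Z}K(z)$ and a partition of the edges of $M\cup B$ into a matching $M'$ and a pseudoforest $B'$ with the following properties.
\begin{enumerate}[(a)]
\item $M'$ covers every vertex of $Y$ and no vertex of $A$.
\item Each vertex of $A\cup Y$ keeps its children and gains at most one more. If it gains a child, or is not covered by $M$, then it is a root of $B'$.
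\item Each vertex $v\notin A\cup Y$ is a root of $B'$ if and only if it is a root of $B$, and one of the following holds:
\begin{enumerate}[(i)]
\item its children are unchanged, and it is covered by both or neither of $M$ and $M'$;
\item $v\in Z$, one child in $K(v)$ is replaced by $M(v)$, and both matchings cover $v$;
\item $v\notin Z$, its children are the old ones together with $M(v)$, and $v$ is covered by $M$ but not by $M'$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
The arcs that will enter the matching are found first.

\medskip
\noindent\emph{Claim:} There is a set $N$ of pairwise vertex-disjoint arcs $y\to z$, each with $z\in Z$ and $y\in K(z)$, such that if $Y$ is the set of their tails and $X=A\cup Y$, then the set of their heads is $(Z\cap M(X))\setminus X$.

\medskip
\noindent\emph{Proof of Claim:} Use induction on $|Z|$. If $Z\cap M(A)=\emptyset$, take $N=\emptyset$. Otherwise, set $K=\bigcup_{z\in Z}K(z)$. This is a disjoint union and contains no root. Each $z\in Z\cap K$ therefore has $|K(z)|\geq2$, and so $|K|\geq|Z|+|Z\cap K|$. That is,
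\[
|K\setminus Z|\geq|Z|.
\]
The set $M(Z)$ has $|Z|$ members, and one of them lies in $A$ and hence outside $K$. Consequently there are $z\in Z$ and $y\in K(z)$ with $y\notin Z\cup M(Z)$.

Apply the induction hypothesis to $Z\setminus\{z\}$, obtaining $N_0$ and $X_0$. If $z\notin M(X_0)\setminus X_0$, take $N=N_0$. Otherwise, add the arc $y\to z$ to $N_0$. The vertex $z$ is not a head in $N_0$, and it is not a tail since $z\notin X_0$. The vertex $y$ is not a head since $y\notin Z$, and it is not a tail since its only outgoing arc ends at $z$. The arcs thus remain disjoint. As $y\notin Z\cup M(Z)$, adding $y$ to $X_0$ does not alter $(Z\cap M(X_0))\setminus X_0$, which consists of $z$ and the heads of $N_0$. This proves the claim.

\medskip
Now move from $M$ to $B$ every edge that meets $X$, directing it away from an end in $X$ (either end, if both lie in $X$). Move the arcs of $N$ from $B$ to $M$. Call the resulting sets $M'$ and $B'$.

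Every end of an arc in $N$ lies in $X\cup M(X)$, so it has lost its edge of $M$ if it had one. Hence $M'$ is a matching. No arc of $N$ meets $A$, and (a) follows. No vertex of $X$ is a tail in $B\setminus N$, so $B'$ is a pseudoforest. A vertex of $X$ is not a head in $N$, and its edge of $M$ is the only arc it can acquire, in either direction. This gives (b). Finally, a vertex $v\notin X$ neither gains nor loses an outgoing arc. It satisfies (i) if $v\notin M(X)$, (ii) if $v\in M(X)\cap Z$, and (iii) if $v\in M(X)\setminus Z$.
\end{proof}

The second lemma concerns colourings of a pseudoforest by $\mathbb{Z}_7$. Writing $ab$ for $\{a,b\}$, partition the $21$ pairs of elements of $\mathbb{Z}_7$ into the two families
\begin{align*}
F_1&=\{01,02,12,34,36,45,46,56\},\\
F_2&=\{03,04,05,14,16,24,26,35\},
\end{align*}
and the five pairs $Q_0=06$, $Q_1=13$, $Q_2=15$, $Q_3=23$, $Q_4=25$. Regarded as graphs on $\mathbb{Z}_7$, both $F_1$ and $F_2$ have minimum degree $2$.

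\begin{lemma}\label{L:record}
Let $B$ be a pseudoforest of maximum degree at most $5$. Suppose that every vertex $v$ has a \emph{label} $\lambda(v)\in\{0,\ldots,4\}$, and that every non-root $v$ with $\deg_B(v)=2$ has a \emph{type} in $\{1,2\}$. Then $B$ has a proper edge colouring by $\mathbb{Z}_7$ in which the set $S(v)$ of colours at each vertex $v$ satisfies the following.
\begin{enumerate}[(a)]
\item If $\deg_B(v)\geq3$, or if $v$ is a root with $\deg_B(v)=1$, then the sum of $S(v)$ in $\mathbb{Z}_7$ is $\lambda(v)$.
\item If $v$ is a root with $\deg_B(v)=2$, then $S(v)=Q_{\lambda(v)}$.
\item If $v$ is a non-root with $\deg_B(v)=2$ and type $j$, then $S(v)\in F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set of $\deg_B(v)$ colours \emph{admissible} at $v$ if it meets the relevant requirement, if any. Call two distinct colours \emph{compatible} at $v$ if some admissible set contains both.

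Let $a\neq b$ and $\lambda=\lambda(v)$. If $\deg_B(v)=3$, then $a$ and $b$ are compatible unless $b=\lambda-2a$ or $2b=\lambda-a$. When $3a=\lambda$, neither exception can occur. If $\deg_B(v)\in\{4,5\}$, then $a$ and $b$ are always compatible. Indeed, there are three disjoint pairs with any given sum, so one of them avoids $a$ and $b$. For degree $4$, add to $\{a,b\}$ such a pair with sum $\lambda-a-b$. For degree $5$, take the complement of such a pair with sum $-\lambda$. It follows that:
\begin{enumerate}[(1)]
\item at a non-root of degree at least $2$, every colour is compatible with at least two others;
\item at a vertex of degree at least $3$, some colour is compatible with all the others.
\end{enumerate}

\noindent\emph{Claim:} Each cycle of $B$ can be coloured so that consecutive arcs have colours compatible at their common vertex.

\medskip
\noindent\emph{Proof of Claim:} Suppose first that the cycle has a vertex $v$ with $\deg_B(v)\geq3$, and let $a$ be a colour given by (2). Give $a$ to one cycle arc at $v$. By (1), the remaining arcs can be coloured in order around the cycle, ending at $v$, without using $a$ again. The two colours at $v$ are then compatible.

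Otherwise, the types along the cycle form a cyclic word $j_1\cdots j_m$ with $m\geq3$. What is needed is a closed walk on $\mathbb{Z}_7$ whose $i$th step lies in $F_{j_i}$. The table covers all cyclic words of lengths $3$ and $4$, and one more.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\text{word}&\text{walk}&\text{word}&\text{walk}\\ \hline
111&0,1,2,0&1122&0,1,0,3,0\\
112&3,4,5,3&1212&0,1,4,3,0\\
122&2,1,4,2&1222&5,4,0,3,5\\
222&0,3,5,0&2222&0,3,0,3,0\\
1111&0,1,0,1,0&121212&0,1,4,3,5,4,0\\
1112&3,4,6,5,3&&
\end{array}
\]
Let $m\geq5$. If two cyclically consecutive letters both equal $j$, delete them, take a walk for the shorter word by induction, and insert a step along an edge of $F_j$ and back. If not, the word is alternating, and a walk is obtained by joining copies of those for $1212$ and $121212$ at $0$. This proves the claim.

\medskip
Colour the cycles in this way. At each cycle vertex and each root, colour the remaining arcs so as to form an admissible set. Then work outwards. Each further vertex is reached with only its outgoing arc coloured, and if it has children then (1) allows that colour to be extended to an admissible set.
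\end{proof}

\section{Vertices of low degree}\label{S:low}

Vertices of low degree are handled by the recolouring argument of Coker and Johannson \cite[Section 3]{CJ}. It is repeated because a different degree threshold is needed.

\begin{proposition}\label{P:low}
Let $\varphi$ be a proper total colouring from a set of $q$ colours, where $2\deg(v)<q$ for all $v\in V_\ell$. Then the vertices of $V_\ell$ can be recoloured from the same set so that the colouring remains proper and distinguishes the ends of every edge meeting $V_\ell$.
\end{proposition}

\begin{proof}
Take the vertices $u\in V_\ell$ in turn, and let $S$ be the set of colours on the edges at $u$. A neighbour $v$ rules out a colour $i\notin S$ for $u$ if $v$ has colour $i$, or if the colours present at $v$ form the set $S\cup\{i\}$. In the second case the colour of $v$ lies in $S\cup\{i\}$, so each neighbour rules out at most one colour outside $S$. At most $2\deg(u)$ colours are therefore unavailable, and any other colour distinguishes $u$ from all its neighbours. Recolouring $u$ does not change the colours present at any other vertex, so pairs distinguished earlier remain so.
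\end{proof}

\section{Vertices of high degree}\label{S:high}

\begin{proposition}\label{P:high}
If $G$ has a proper total colouring with $k$ colours, then it has one with $k+8$ colours that distinguishes all adjacent pairs in $V_h$.
\end{proposition}

The proof rests on two lemmas. The first spends one new colour, $\star$, to distinguish each vertex from at least half of its neighbours. It uses a familiar device in total colouring, that of giving one colour to a maximal matching and to the vertices it misses (see, for example, \cite{ZSL}).

\begin{lemma}\label{L:cut}
If $G$ has a proper total colouring from $[k]$, then there are a partition $V=V_1\cup V_2$ and a proper total colouring from $[k]\cup\{\star\}$ such that each vertex $v$ has at most $\deg(v)/2$ neighbours in its own part, and $\star$ is present exactly at the vertices of $V_1$.
\end{lemma}

\begin{proof}
Choose a partition in which moving a single vertex cannot increase the number of edges between the parts. This gives the degree condition. Recolour with $\star$ the edges of a maximal matching of $G[V_1]$ and the vertices of $V_1$ that it does not cover. These vertices are independent, so the colouring remains proper.
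\end{proof}

The second lemma uncolours a pseudoforest in such a way that Lemma \ref{L:record} can distinguish all the pairs that remain.

\begin{lemma}\label{L:sweep}
Let $\varphi$ be a proper total colouring from $[k]\cup\{\star\}$, and let $H$ be a graph on $V_h$ with $\deg_H(v)\leq\deg(v)/2$ for all $v\in V_h$. There are a pseudoforest $B$ of maximum degree at most $5$, with labels and types as in Lemma \ref{L:record}, and a proper colouring $\psi$ of $V\cup(E\setminus B)$ from $[k]\cup\{\star\}$, with the same vertex colours and the same edges of colour $\star$ as $\varphi$, such that whenever $uv\in E(H)$ and $C_\psi(u)=C_\psi(v)$:
\begin{enumerate}[(a)]
\item $\lambda(u)\neq\lambda(v)$;
\item if $\deg_B(u)=\deg_B(v)\leq1$, then $u$ and $v$ are both roots of degree $1$ in $B$;
\item if $u$ and $v$ are both non-roots of degree $2$ in $B$, then their types differ.
\end{enumerate}
\end{lemma}

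\begin{proof}
Start with $\varphi$ and $B=\emptyset$, and perform steps $c=1,\ldots,k$. Step $c$ exchanges edges between $B$ and the matching of edges coloured $c$, and changes nothing else. Thus the set of vertices at which $c$ is present changes only in step $c$.

Each vertex is \emph{selected} in at most one step. Until then it is \emph{waiting}, and it is a root. Afterwards it is \emph{active} while it is a non-root, and \emph{retired} once it is a root. It will be maintained that each vertex has at most $t$ children, of which at most $s$ have any one vertex colour, where
\begin{equation}\label{E:bounds}
(s,t)=\begin{cases}
(1,2)&\text{for a waiting vertex,}\\
(2,4)&\text{for an active vertex,}\\
(3,5)&\text{for a retired vertex.}
\end{cases}
\end{equation}
In particular, $B$ always has maximum degree at most $5$. A vertex is said to be \emph{hit} in step $c$ if it is not selected in that step, and $c$ is present at it before the step but not after.

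\medskip
\noindent\textbf{The selection.} For $c\in[k+1]$, let $P_c(v)$ be the set of colours in $[c-1]$ present at $v$ after the first $c-1$ steps. Let $\tau_c(v)\in\{0,\ldots,4\}$ be the residue of $|P_c(v)|$ modulo $5$. At the start of step $c$, two vertices $u,v$ are \emph{tied} if $uv\in E(H)$ and $P_c(u)=P_c(v)$. The \emph{rivals} of $v$ are the vertices tied with $v$ that are not retired. The same terms are used at the end of the process, with $c=k+1$.

A waiting vertex $v\in V_h$ is \emph{ready} at the start of step $c$ if
\begin{itemize}
\item some edge at $v$ has colour $c$,
\item $c$ is present at every rival of $v$, and
\item $\tau_c(v)\neq\tau_b(v)$ for every step $b<c$ in which $v$ was hit.
\end{itemize}
Select a maximal set $A$ of ready vertices no two of which are tied.

\medskip
\noindent\textbf{The exchange.} Let $M$ be the set of edges coloured $c$. Let $Z$ consist of the vertices $z\notin A$, covered by $M$, at which adding $M(z)$ as a child would violate (\ref{E:bounds}). If $z\in Z$ already has $s$ children with the same vertex colour as $M(z)$, let $K(z)$ be the set of these children. Their colour is not $c$, because $M(z)$ lies on an edge coloured $c$. Otherwise $z$ has $t$ children. In this case let $K(z)$ be the set of children whose vertex colour is not $c$, so that $|K(z)|\geq t-s$.

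In both cases $K(z)$ is non-empty, it has at least two members if $z$ is active, and replacing any one of its members by $M(z)$ preserves (\ref{E:bounds}) at $z$. Apply Lemma \ref{L:exchange}, give colour $c$ to the edges of $M'$, and replace $B$ by $B'$, whose edges are left uncoloured.

A vertex covered by $M'$ is covered by $M$ or lies in $Y$, so its vertex colour is not $c$. The colouring thus remains proper. Before the step, the vertices of $A$ were waiting and those of $Y$ were active. If one of these gains a child, then it becomes retired, and both of its bounds in (\ref{E:bounds}) rise. If it does not, then its children are unchanged and its bounds do not fall. All other vertices keep their status and satisfy (\ref{E:bounds}) by Lemma \ref{L:exchange}(c). The lemma also gives the following facts.
\begin{enumerate}[(1)]
\item After step $c$, the colour $c$ is not present at any vertex selected in that step.
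\item A retired vertex remains retired. Hence the set of rivals of a vertex can only shrink.
\item If $c$ is present at a vertex after step $c$ but not before, then that vertex becomes retired in step $c$.
\item The number of children of a vertex never falls, and it rises whenever the vertex is hit.
\end{enumerate}

Let $\psi$ and $B$ be the colouring and the pseudoforest after step $k$.

\medskip
\noindent\emph{Claim:} If $v\in V_h$ is never selected, then at the end it has exactly two children and at most two rivals.

\medskip
\noindent\emph{Proof of Claim:} Let $d=\deg(v)\geq9$, and let $i\leq2$ be the final number of children of $v$. By (4), $v$ is hit at most $i$ times. Call $c\in[k]$ \emph{useful} if $\psi$ gives colour $c$ to an edge at $v$, and $\tau_c(v)\neq\tau_b(v)$ for every step $b$ in which $v$ is hit.

If $c$ is useful, then $v$ loses a rival in step $c$. To see this, note first that by (3), $v$ had an edge coloured $c$ before the step. If $v$ was not ready, then $c$ was absent at one of its rivals. After the step, that rival either still lacks $c$ and is no longer tied with $v$, or is retired by (3). If $v$ was ready, then by the maximality of $A$ it had a rival in $A$. By (1), the two are no longer tied after the step.

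Under $\psi$, the vertex $v$ and $d-i$ of its edges are coloured, at most one of them with $\star$. The number $n$ of colours from $[k]$ present at $v$ is therefore at least $d-i$. As $c$ runs through these colours in increasing order, $|P_c(v)|$ takes the values $0,1,\ldots,n-1$. Write $n=5p+r$ with $0\leq r<5$. The number of these values outside any $i$ residue classes modulo $5$ is at least
\[
(5-i)p+\max\{0,r-i\}\geq\frac{(5-i)(n-i)}{5}\geq\frac{(5-i)(d-2i)}{5}.
\]
Allowing for the colour of $v$ itself, there are at least $(5-i)(d-2i)/5-1$ useful colours. Since $v$ starts with at most $d/2$ rivals, the number it has at the end is at most
\[
\frac d2+1-\frac{(5-i)(d-2i)}{5}=
\begin{cases}
(2-d)/2&\text{if }i=0,\\
(26-3d)/10&\text{if }i=1,\\
(34-d)/10&\text{if }i=2.
\end{cases}
\]
For $d\geq9$, the first two quantities are negative and the third is less than $3$. This proves the claim.

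\medskip
\noindent\textbf{Labels and types.} If $v$ is selected in step $c$, set $\lambda(v)=\tau_c(v)$. Next, label the vertices $v\in V_h$ that are never selected, one at a time. Choose $\lambda(v)$ to differ from $\tau_b(v)$ for every step $b$ in which $v$ is hit, and from all labels already given to its final rivals. By the claim and (4), at most four of the five values are excluded. Give the vertices of $V_\ell$ label $0$. A non-root of degree $2$ in $B$ has type $1$ if it was hit before it was selected, and type $2$ otherwise.

Now let $uv\in E(H)$ with $C_\psi(u)=C_\psi(v)$. Then $u$ and $v$ are tied throughout the process. If neither is ever selected, then they are rivals at the end, and so (a) holds. Both are roots with two children, so (b) and (c) do not apply.

Otherwise, as tied vertices are never selected together, suppose that $u$ is selected in step $c$ and that $v$ is still waiting after that step. At the start of the step $v$ was a rival of the ready vertex $u$, so $c$ was present at $v$. After the step $c$ is absent at $u$, and hence at $v$. Therefore
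\begin{equation}\label{E:hit1}
v\text{ is hit in step }c.
\end{equation}
Whether or not $v$ is selected later, its label differs from $\tau_c(v)=\tau_c(u)=\lambda(u)$. This proves (a).

Suppose in addition that $v$ is selected in a step $c'>c$ and that $u$ is a non-root at the end. By (2), $u$ is never retired, so it is a rival of $v$ at the start of step $c'$. The same reasoning then shows that
\begin{equation}\label{E:hit2}
u\text{ is hit in step }c'.
\end{equation}

In the situation of (b), the claim shows that $v$ is selected at some step. By (\ref{E:hit1}) and (4), $v$ has a child, so it is a root and the common degree is $1$. If $u$ were a non-root, then it would also have a child by (\ref{E:hit2}), contrary to $\deg_B(u)=1$. This proves (b).

In the situation of (c), both vertices are selected, and each has just one child and so is hit at most once. By (\ref{E:hit1}) and (\ref{E:hit2}), $v$ has type $1$ and $u$ has type $2$.
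\end{proof}

\begin{proof}[Proof of Proposition \ref{P:high}]
Take the partition and colouring given by Lemma \ref{L:cut}, and let $H$ consist of the edges of $G[V_h]$ whose ends lie in the same part. Apply Lemma \ref{L:sweep} to obtain $\psi$ and $B$. Colour $B$ as in Lemma \ref{L:record}, regarding the elements of $\mathbb{Z}_7$ as seven further colours. The result is a proper total colouring of $G$ with at most $k+8$ colours.

Let $u,v\in V_h$ be adjacent. If they lie in different parts, then $\star$ is present at exactly one of them. Suppose then that $uv\in E(H)$. They are distinguished unless $C_\psi(u)=C_\psi(v)$ and $\deg_B(u)=\deg_B(v)$, so assume both equalities. By Lemma \ref{L:sweep}(a), $\lambda(u)\neq\lambda(v)$.

If the common degree in $B$ is not $2$, then by Lemma \ref{L:sweep}(b) and Lemma \ref{L:record}(a), the sets $S(u)$ and $S(v)$ have different sums. Let the common degree be $2$. If both vertices are roots, their pairs are $Q_{\lambda(u)}\neq Q_{\lambda(v)}$. If exactly one is a root, then exactly one of the pairs lies in $F_1\cup F_2$. If neither is a root, then by Lemma \ref{L:sweep}(c) one pair lies in $F_1$ and the other in $F_2$. In every case $S(u)\neq S(v)$.
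\end{proof}

\section{Proofs of Theorems \ref{T:main} and \ref{T:delta}}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $k=\chi''(G)$, and take the colouring with $k+8$ colours given by Proposition \ref{P:high}. Every $v\in V_\ell$ has $\deg(v)\leq8$ and $\deg(v)<k$, and hence $2\deg(v)<k+8$. Proposition \ref{P:low} now distinguishes the ends of all edges meeting $V_\ell$, without changing the colours present at any vertex of $V_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:delta}]
By Theorem \ref{T:main}, it is enough to know that $\chi''(G)\leq\Delta+4$, where $\Delta=\Delta(G)$. This bound is due to Chen, Folz and Shan \cite{CFS}. For completeness, it is derived here from Lemma \ref{L:exchange}.

Take a proper edge colouring and a proper vertex colouring $f$, both from $[\Delta+1]$, and let $B=\emptyset$. The colours $c=1,\ldots,\Delta+1$ are treated in order. Before $c$ is treated, $B$ will have maximum degree at most $3$, and every vertex $v$ with $f(v)\geq c$ will be a root with at most two children.

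Let $M$ be the set of edges coloured $c$, and let $A=f^{-1}(c)$. Let $Z$ consist of the vertices outside $A$ that are covered by $M$ and have at least two children, and let $K(z)$ be the set of all children of $z$. Apply Lemma \ref{L:exchange}, and replace $M$ and $B$ by $M'$ and $B'$. No edge coloured $c$ now meets $A$. Each vertex of $A\cup Y$ had at most two children, so by part (b) of the lemma its degree in $B$ is still at most $3$. By part (c), the number of children of any other vertex rises only if it was at most $1$, and the vertices with $f(v)>c$ remain roots. The stated conditions are thus preserved.

At the end, $B$ can be properly edge coloured with three new colours, by colouring its cycles first and then working outwards from the cycles and roots. This gives a proper total colouring with $\Delta+4$ colours.
\end{proof}

All the choices above are made greedily, by local improvement, or by the induction in Lemma \ref{L:exchange}, which removes one vertex from $Z$ at each stage. Since Vizing's theorem also has a polynomial-time proof, an adjacent vertex distinguishing total colouring with $\Delta(G)+12$ colours can be found deterministically in polynomial time. By (\ref{E:CFS}), Theorem \ref{T:main} gives the bound $\Delta(G)+11$ when $\chi'(G)=\Delta(G)$, and it gives $\Delta(G)+10$ for every graph that satisfies the conjecture of Behzad and Vizing.

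\begin{thebibliography}{99}

\bibitem{BGLS} P.~N. Balister, E. Gy\H{o}ri, J. Lehel and R.~H. Schelp, Adjacent vertex distinguishing edge-colorings, \emph{SIAM J. Discrete Math.} 21 (2007), 237--250.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Total coloring of multigraphs, arXiv:2612.22204 (2026).

\bibitem{CJ} T. Coker and K. Johannson, The adjacent vertex distinguishing total chromatic number, arXiv:1009.1785 (2010).

\bibitem{Ha} H. Hatami, $\Delta+300$ is a bound on the adjacent vertex distinguishing edge chromatic number, \emph{J. Combin. Theory Ser. B} 95 (2005), 246--256.

\bibitem{HWY} D. Huang, W. Wang and C. Yan, A note on the adjacent vertex distinguishing total chromatic number of graphs, \emph{Discrete Math.} 312 (2012), 3544--3546.

\bibitem{JL} G. Joret and W. Lochet, Progress on the adjacent vertex distinguishing edge colouring conjecture, arXiv:1804.06104 (2018).

\bibitem{MR} M. Molloy and B. Reed, A bound on the total chromatic number, \emph{Combinatorica} 18 (1998), 241--280.

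\bibitem{Vi} V.~G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\bibitem{Vu} B. Vu\v{c}kovi\'c, An improved upper bound on the adjacent vertex distinguishing total chromatic number of graphs, \emph{Discrete Math.} 341 (2018), 1472--1478.

\bibitem{ZC} Z. Zhang, X. Chen, J. Li, B. Yao, X. Lu and J. Wang, On adjacent-vertex-distinguishing total coloring of graphs, \emph{Sci. China Ser. A} 48 (2005), 289--299.

\bibitem{ZLW} Z. Zhang, L. Liu and J. Wang, Adjacent strong edge coloring of graphs, \emph{Appl. Math. Lett.} 15 (2002), 623--626.

\bibitem{ZSL} E. Zhu, R. Su and C. Liu, Packing maximal matchings in regular graphs and the degree-six case of the Total Coloring Conjecture, arXiv:2612.22113 (2026).

\end{thebibliography}

\end{document}
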